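\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Deterministic Counting for Mean-Field Models]{Deterministic Approximate Counting for\\ Mean-Field Models at All Temperatures}
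\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a deterministic FPTAS for the partition function of every dense spin system of fixed order, at every fixed temperature, with arbitrary external fields and interactions of arbitrary sign.
Earlier deterministic schemes with relative error required high temperature.
More generally, if $\kappa$ is one plus the suitably scaled squared Frobenius norm of the interactions, we achieve relative error $\epsilon$ in $(2+n/\kappa)^{O(\kappa)}\poly(n/\epsilon)$ time.
This is subexponential throughout the mean-field regime $\kappa=o(n)$, where the previous deterministic guarantee was a factor $e^{o(n)}$.
Under the exponential time hypothesis, the exponent of $n$ must grow linearly with $\kappa$.
We also count the assignments of a dense constraint satisfaction problem that satisfy at least $t$ constraints, to relative error $\epsilon$ in polynomial time, for all but a small fraction of the thresholds $t$.

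The algorithm splits the Gibbs measure into pieces that have bounded $\chi^2$-divergence from explicit product measures.
It then derandomizes importance sampling on each piece by compressing lists of partial configurations, using inner products that are counting problems of lower order.
\end{abstract}

\maketitle

\section{Introduction}

Density makes many hard problems approximable.
Arora, Karger and Karpinski gave polynomial-time approximation schemes for dense instances of Max-Cut and other constraint satisfaction problems~\cite{AKK99}, and Frieze and Kannan explained this phenomenon through weak regularity~\cite{FK99}.
The corresponding counting problem is to compute the partition function of a mean-field spin system, in which each site interacts weakly with many others.
Examples include the Curie--Weiss and Hopfield models, and Ising and Potts models on dense graphs.
At any fixed temperature, the free energy $\log Z$ of a dense system can be found to additive error $\delta n$ in polynomial time~\cite{Ris16,JKM18}.
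Jain, Koehler and Risteski~\cite{JKR19} obtained additive error $o(n)$ in subexponential time in the whole regime where the mean-field approximation is accurate~\cite{BM17}.

These guarantees leave $Z$ undetermined within an exponential or nearly exponential factor.
Relative error $\epsilon$, which is what one needs to compute marginals or to compare competing phases, is much more demanding.
For dense Ising models, Koehler, Lee and Risteski reached this accuracy at all temperatures with a randomized algorithm~\cite{KLR22}.
Deterministic algorithms have been confined to high temperature.
Zero-free interpolation takes quasipolynomial time on dense inputs~\cite{BS17,BB21}.
Recently, Yi~\cite{Yi26} gave a fully polynomial-time approximation scheme (FPTAS) for dense zero-field Ising models below the spectral threshold, and Yin and Zhang~\cite{YZ26} gave FPTASes in uniqueness regimes on graphs of any degree.
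All of these results stop at or before the first phase transition.

Beyond that transition a dense system may have many phases, and some of them may be critical.
A deterministic algorithm has to find them all and evaluate the fluctuations within each one to inverse-polynomial accuracy.
We address the following question:
\begin{quote}
\emph{Do dense spin systems admit a deterministic FPTAS at every temperature?}
\end{quote}

We show that they do, for interactions of any fixed order $k$.
Consider $n$ sites and $q$ spins, and write a configuration as $x=(x_1,\ldots,x_n)\in\R^{nq}$, where $x_i$ is the standard basis vector of $\R^q$ indicating the spin at site $i$.
The external fields are given by an arbitrary product distribution $\mu$.
The partition function and the Hamiltonian are
\begin{equation}\label{eq:model}
 Z=\E_{x\sim\mu}\bigl[e^{H(x)}\bigr],\qquad
 H(x)=\sum_{r=2}^kJ^{(r)}[x,\ldots,x].
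\end{equation}
Here $J^{(r)}$ is a real symmetric $r$-tensor on $\R^{nq}$ whose entries vanish when two indices belong to the same site.
Every sum of interactions among two to $k$ sites has this form.
Set
\[
 \kappa=1+\sum_{r=2}^k n^{r-2}\|J^{(r)}\|_F^2 .
\]

\begin{theorem}\label{thm:main}
Fix $k\ge2$. Given a spin system~\eqref{eq:model} and $\epsilon\in(0,1)$, a deterministic algorithm approximates $Z$ to relative error $\epsilon$ in time
\[
 (2+n/\kappa)^{O_k(\kappa)}\,(nq/\epsilon)^{O_k(1)} .
\]
In particular, the following hold for fixed $q$ and arbitrary external fields.
\begin{enumerate}
 \item For every fixed $\beta>0$, there is an FPTAS for the systems in which every entry of each $J^{(r)}$ has magnitude at most $\beta/n^{r-1}$.
 \item If $\kappa=o(n)$, the running time is $2^{o(n)}\poly(1/\epsilon)$.
\end{enumerate}
\end{theorem}

For the Ising Hamiltonian $\frac12\ip{\sigma}{J\sigma}+\ip{h}{\sigma}$ on $\{\pm1\}^n$, where $J$ has zero diagonal, we have $\kappa=1+\|J\|_F^2$.
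Thus couplings of magnitude $O(1/\Delta)$ on a graph of maximum degree $\Delta\ge2$ cost $e^{O(n\log\Delta/\Delta)}\poly(n/\epsilon)$ time.
The condition $\kappa=o(n)$ is the mean-field regime of~\cite{BM17,JKR19}.

Our second result is a counting analogue of the approximation schemes of~\cite{AKK99}.
An instance of Max-$k$-CSP has $n\ge k$ variables over $[q]$ and at most one constraint, given by an arbitrary predicate, on each set of $k$ variables.
Let $\val(x)$ be the number of constraints satisfied by $x$, let $\OPT$ be its maximum, and let $\cN(t)$ be the number of assignments with $\val(x)\ge t$.

\begin{theorem}\label{thm:csp}
Fix $k,q\ge2$ and $\delta\in(0,1)$. Given an instance, an integer $0\le t\le n^k$ and $\epsilon\in(0,1)$, a deterministic algorithm runs in $(n/\epsilon)^{O_{k,q,\delta}(1)}$ time and either declines or approximates $\cN(t)$ to relative error $\epsilon$.
On each instance, it declines for at most $\delta n^k$ of the thresholds $0\le t\le\OPT$.
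\end{theorem}

Dense instances have $\OPT=\Omega(n^k)$, so the exceptional thresholds form an arbitrarily small fraction of the feasible range.
Our last result shows that the factor $n^{O(\kappa)}$ in Theorem~\ref{thm:main} is necessary.

\begin{theorem}\label{thm:lower}
Assume the exponential time hypothesis. For no computable function $f$ can Ising partition functions be approximated within a factor of two in deterministic time $f(\lceil\kappa\rceil)\,n^{o(\kappa)}$, even when all couplings and fields are rationals of $O(\log n)$ bits.
\end{theorem}

\begin{remark*}[Computation model]
We describe the algorithms with real arithmetic, elementary functions and one spectral decomposition.
The remarks at the ends of Sections~\ref{sec:sampling} and~\ref{sec:localization} explain how to round these operations.
On rational inputs, the bit complexity is larger by a factor polynomial in the input length, after adjusting the constants in the exponents.
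\end{remark*}

\subsection{Technical Overview}
The proof of Theorem~\ref{thm:main} has two parts.
The first derandomizes importance sampling from a product measure when the log-weight is a sum of terms of bounded arity (Section~\ref{sec:sampling}).
The second reduces $Z$ to importance-sampling problems with relative variance $e^{O(\kappa)}$ (Section~\ref{sec:localization}).

For the first part, truncation and Fourier expansion reduce the problem to estimating $\E e^{\ii p(X)}$, where $p$ is a sum of terms of arity $k$.
We reveal the variables one at a time and retain a short list of prefixes.
Each prefix defines a function of the unrevealed variables, and we shorten the list while preserving the average of these functions in $L^2$.
This requires their inner products.
In such an inner product every term that avoids the prefix cancels, leaving a problem of the same form with arity $k-1$.
The recursion therefore has constant depth.

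For the second part, we find a single matrix $M$ with $\|M\|_F^2=O(\kappa)$ that dominates the Hessian of $H$ everywhere in a ball containing the configurations.
It has $O(\kappa)$ large eigenvalues.
A Gaussian partition of unity along their eigenvectors divides the Gibbs measure into cells, and the Gaussian factor cancels the positive curvature in those directions.
In each cell we compute an approximate solution of the mean-field equations and use it as the proposal distribution.
An exponential Efron--Stein inequality bounds the second moment of the weight.
The bound is uniform over the cells, so no assumption on the phases of the original system is needed.

For Theorem~\ref{thm:csp}, each cell receives its own inverse temperature, chosen to minimize a Chernoff bound.
We show that the resulting bound is at most $\poly(n)\,\cN(t)$ unless $\log\cN$ falls steeply on an interval ending at $t$.
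Few thresholds have this property (Section~\ref{sec:csp}).
Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}, where each critical Curie--Weiss block stores one vertex of a clique at unit cost in $\kappa$.

\subsection{Related Work}
Variational algorithms for dense models use convex hierarchies or regularity~\cite{Ris16,JKM18,JKR19}.
They control $\log Z$ additively, and the regime $\kappa=o(n)$ is the limit of subexponential algorithms under Gap-ETH~\cite{JKR19}.
Theorem~\ref{thm:main} improves the additive error in this regime from $o(n)$ to any $\epsilon\ge2^{-o(n)}$.

The closest deterministic result is due to Yi~\cite[Theorem~1.2]{Yi26}.
It gives an FPTAS for Ising models with zero field, $|J_{ij}|\le\beta/n$, and $\lambda_{\max}(J)$ bounded below one by a fixed margin.
Theorem~\ref{thm:main} removes the field and eigenvalue conditions, replaces the entrywise bound by a Frobenius bound, and allows more spins and higher order.
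Interpolation also treats multi-spin and cubic interactions, at high temperature and in quasipolynomial time~\cite{BS17,BB21}.

The closest randomized result is that of Koehler, Lee and Risteski~\cite{KLR22}, who treat Ising models with few eigenvalues outside an interval of length less than one.
Their bound specializes to $(\kappa n)^{O(\kappa)}/\epsilon^2$ in our setting.
It also covers high-rank models at high temperature, such as the Sherrington--Kirkpatrick model, which Theorem~\ref{thm:main} does not handle efficiently.
From their work we take the plan of using a Gaussian transform and a grid for the outlying directions, followed by tilting and importance sampling.
Related decompositions into nearly product measures were given by Eldan~\cite{Eld20}.
For tensors, our choice of directions is that of the higher-order singular value decomposition~\cite{DDV00}.

Our compression routine is the greedy form~\cite{Jon92,Bar93} of Maurey's lemma~\cite{Pis81}.
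Yin and Zhang~\cite{YZ26} apply it repeatedly inside a deterministic counting algorithm, with errors that add over the steps and inner products computed exactly by dynamic programming.
We use the same device, and Proposition~\ref{prop:compress} is a variant of their compression bound that tolerates inexact inner products.
The cancellation that supplies those inner products is Weyl differencing, familiar from multiparty communication and from generators for polynomials~\cite{BNS92,Vio09}.

De, Diakonikolas and Servedio~\cite{DDS13} and De and Servedio~\cite{DS14} deterministically approximate the fraction of Boolean assignments on which a low-degree polynomial exceeds a threshold.
Their error is additive, whereas $\cN(t)/q^n$ in Theorem~\ref{thm:csp} can be exponentially small.

\section{Deterministic importance sampling}\label{sec:sampling}
Let $X_1,\ldots,X_N$ be independent random variables with explicitly given laws, each taking at most $q$ values.
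A real function of $X=(X_1,\ldots,X_N)$ is \emph{$k$-local} if it is a sum of terms that each depend on at most $k$ variables.
Such a function is given by one table for each set of at most $k$ variables.

\begin{theorem}\label{thm:sampling}
Fix $k\ge1$. Let $F$ and $p$ be $k$-local, and suppose that $U,D\ge1$ are given with
\[
 |F|\le U,\qquad \E e^{2F(X)}\le D .
\]
For every $\eta\in(0,1)$, a deterministic algorithm estimates $\E e^{F(X)+\ii p(X)}$ to additive error $\eta$ in $(NqUD/\eta)^{O_k(1)}$ time.
\end{theorem}

\subsection{Outline}
Consider first $F=0$ and a quadratic phase $p(\sigma)=\sum_{i<l}\theta_{il}\sigma_i\sigma_l$ in uniform signs.
A prefix $a\in\{\pm1\}^j$ defines a unit vector $g_a(y)=e^{\ii p(a,y)}$ in the $L^2$ space of the suffix $y$.
The desired expectation is the mean of the average of all $2^j$ such vectors.
By Maurey's lemma, an average of $T$ of them approximates the full average to within $O(T^{-1/2})$ in $L^2$, and hence also in mean.

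Computing the mean of a single $g_a$ is as hard as the original problem.
The inner products are easier, because interactions within the suffix cancel:
\[
 \ip{g_a}{g_b}=\exp\Bigl(\ii\sum_{i<l\le j}\theta_{il}(a_ia_l-b_ib_l)\Bigr)
 \prod_{l>j}\cos\Bigl(\sum_{i\le j}\theta_{il}(a_i-b_i)\Bigr).
\]
They suffice to select the $T$ prefixes greedily.
We alternate between extending the prefixes by one variable and selecting $T$ of the extensions.
For general $k$, the product formula is replaced by a recursive call.

\subsection{Algorithm and analysis}
The selection step works in any complex Hilbert space.

\noindent\begin{algorithm}[H]
 \caption{Compression with approximate inner products}\label{alg:compress}
 \SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
 \Input{A probability vector $(\alpha_a)$, an integer $T\ge1$, and estimates to within $1/(2T)$ of all inner products of unit vectors $(g_a)$}
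 \Output{Indices $a_1,\ldots,a_T$}
 \For{$\ell=1,\ldots,T$}{
  Represent $Y_{\ell-1}=\sum_{j<\ell}g_{a_j}-(\ell-1)\sum_a\alpha_ag_a$ by its coefficients\;
  Choose $a_\ell$ to minimize the estimated value of $\re\ip{Y_{\ell-1}}{g_{a_\ell}}$\;
 }
\end{algorithm}

\begin{proposition}\label{prop:compress}
With $\bar g=\sum_a\alpha_ag_a$, the output satisfies $\bigl\|T^{-1}\sum_{\ell}g_{a_\ell}-\bar g\bigr\|\le3/\sqrt T$.
\end{proposition}
\begin{proof}
The coefficients of $Y_{\ell-1}$ have absolute sum at most $2T$, so each estimated value has error at most one.
The minimum over $a$ of $\re\ip{Y_{\ell-1}}{g_a}$ is at most its $\alpha$-average.
Therefore $\re\ip{Y_{\ell-1}}{g_{a_\ell}-\bar g}\le2$.
Since $Y_\ell=Y_{\ell-1}+g_{a_\ell}-\bar g$ and $\|g_{a_\ell}-\bar g\|\le2$, we get $\|Y_\ell\|^2\le\|Y_{\ell-1}\|^2+8$.
Hence $\|Y_T\|/T\le\sqrt{8/T}$.
\end{proof}

\begin{lemma}\label{lem:phase}
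For a $k$-local function $p$ and $\eta\in(0,1)$, a deterministic algorithm estimates $\E e^{\ii p(X)}$ to additive error $\eta$ in $(Nq/\eta)^{O_k(1)}$ time.
\end{lemma}
\begin{proof}
We use induction on $k$.
For $k=1$, the expectation factors over the variables.

Let $k\ge2$ and $T=\lceil(3N/\eta)^2\rceil$.
For an assignment $a$ to the first $j$ variables, put $g_a(y)=e^{\ii p(a,y)}$.
This is a unit vector in the $L^2$ space of $y=(X_{j+1},\ldots,X_N)$.
We construct lists $\mathcal L_j$ of $T$ such assignments, with repetitions allowed, and track the quantities
\[
 I_j=\frac1T\sum_{a\in\mathcal L_j}\E_y g_a(y).
\]
The list $\mathcal L_0$ consists of copies of the empty assignment, so $I_0=\E e^{\ii p(X)}$.

Given $\mathcal L_{j-1}$, extend each entry by every value $c$ of $X_j$, and give the extension weight $\Pr[X_j=c]/T$.
The resulting convex combination $\bar g$ of at most $qT$ vectors has mean $I_{j-1}$, by independence.
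For two extensions $a$ and $b$,
\[
 \ip{g_a}{g_b}=\E_y e^{\ii(p(a,y)-p(b,y))}.
\]
A term of $p$ involving none of the first $j$ variables cancels in this difference.
Every other term depends on at most $k-1$ coordinates of $y$.
The induction hypothesis therefore supplies these inner products to within $1/(2T)$.
Let $\mathcal L_j$ be the output of Algorithm~\ref{alg:compress}.
Proposition~\ref{prop:compress} and Cauchy--Schwarz give $|I_j-I_{j-1}|\le3/\sqrt T\le\eta/N$.

The entries of $\mathcal L_N$ are complete assignments, so we can evaluate $I_N$ directly and return it.
Its error is at most $\eta$.
We have made at most $N(qT)^2$ calls of arity $k-1$, each with accuracy $1/(2T)$, and the tables for each call take $(Nq)^{O(k)}$ time to prepare.
This proves the time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Put $\Gamma=3D/\eta$ and $\psi(s)=\min\{e^s,\Gamma\}$.
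Since $0\le e^s-\psi(s)\le e^{2s}/\Gamma$, replacing $e^F$ by $\psi(F)$ changes the expectation by at most $\eta/3$.

Extend the restriction of $\psi$ to $[-U,U]$ by reflection to a function of period $4U$.
The extension is bounded by $\Gamma$ and is $\Gamma$-Lipschitz.
Its Fourier coefficients $c_j$ are elementary integrals and satisfy $|c_j|\le\Gamma$.
Parseval's identity for the derivative gives $\sum_jj^2|c_j|^2\le(2U\Gamma/\pi)^2$.
By Cauchy--Schwarz, $\sum_{|j|>j_0}|c_j|\le U\Gamma/\sqrt{j_0}$.
For $j_0=\lceil(3U\Gamma/\eta)^2\rceil$, it follows that
\[
 \Bigl|\E\bigl[\psi(F)e^{\ii p}\bigr]-\sum_{|j|\le j_0}c_j\E e^{\ii(p+\pi jF/(2U))}\Bigr|\le\eta/3 .
\]
Each phase in the sum is $k$-local.
Estimate each expectation by Lemma~\ref{lem:phase}, with accuracy $\eta/(3\Gamma(2j_0+1))$.
\end{proof}

\begin{remark*}[Bit implementation]
The lists contain only assignments, so bit lengths do not grow from one variable to the next.
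Algorithm~\ref{alg:compress} already allows inexact inner products.
After truncation, the integrand is bounded by $\Gamma$ and is $\Gamma$-Lipschitz in $F$ and $p$.
It therefore suffices to know the laws, tables, phases and Fourier coefficients to additive accuracy $(NqUD/\eta)^{-O_k(1)}$.
\end{remark*}

\section{Gaussian Localization}\label{sec:localization}
Let $\cS\subset\R^{nq}$ be the convex hull of the configurations, which is a product of $n$ simplices.
We identify $m\in\cS$ with the product distribution of mean $m$.
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm, so $|m|\le\sqrt n$ on $\cS$.
The polynomial $H$ is affine in each block $x_i$, and hence $\E_{x\sim m}H(x)=H(m)$.

\begin{lemma}\label{lem:curvature}
One can compute in $(nq)^{O(k)}$ time a positive semidefinite matrix $M$ with $\|M\|_F^2=O_k(\kappa)$ such that
\begin{equation}\label{eq:curvature}
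 |\nabla^2H(y)v|\le|Mv|\quad\text{and}\quad -M\preceq\nabla^2H(y)\preceq M
 \qquad\text{for all }v\text{ and all }|y|\le2\sqrt n .
\end{equation}
\end{lemma}
\begin{proof}
Let $J^{(r)}[v]$ be the $(r-1)$-tensor obtained by contracting one index with $v$.
Put $c_k=\sum_{r=2}^kr^2(r-1)^24^{r-2}$, and define $M\succeq0$ by the quadratic form
\[
 \ip{v}{M^2v}=c_k\sum_{r=2}^kn^{r-2}\|J^{(r)}[v]\|_F^2 .
\]
Summing over an orthonormal basis gives $\|M\|_F^2=c_k(\kappa-1)$.
By Cauchy--Schwarz,
\[
 |\nabla^2H(y)v|\le\sum_{r=2}^kr(r-1)|y|^{r-2}\|J^{(r)}[v]\|_F\le|Mv| .
\]
Thus $(\nabla^2H(y))^2\preceq M^2$.
The second assertion follows from operator monotonicity of the square root.
\end{proof}

Until the proof of Theorem~\ref{thm:main}, $M$ may be any positive semidefinite matrix satisfying~\eqref{eq:curvature}, and $K$ may be any number with $K\ge\max\{1,\|M\|_F^2\}$.
Set $\tau=1/32$.
Let $\lambda_1,\ldots,\lambda_\rho$ be the eigenvalues of $M$ that exceed $\tau$, with orthonormal eigenvectors $v_1,\ldots,v_\rho$, and let $P$ be the orthogonal projection onto their span.
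Define
\[
 Wx=\bigl(\sqrt{\lambda_j}\,\ip{v_j}{x}\bigr)_{j\le\rho},\qquad A=W^{\mathsf T}W=PMP .
\]
These satisfy
\begin{equation}\label{eq:sizes}
 \rho\le1024K,\qquad \tr A\le32K,\qquad \|A\|\le\|M\|\le\sqrt K,\qquad
 \|Wx\|_1\le\sqrt{n\tr A}\quad(x\in\cS).
\end{equation}

Fix a tolerance $\xi\in(0,1/2)$ and put $S=\lceil(\rho+1)/\xi\rceil$.
Let $u$ be uniform on $\{0,1/S,\ldots,(S-1)/S\}^\rho$.
For $z\in\Z^\rho$, define the weight of the \emph{cell} $z$ by
\[
 \varphi_z(x)=(2\pi)^{-\rho/2}\,\E_u e^{-|Wx-z-u|^2/2}\in(0,1].
\]
The offset $u$ gives the accuracy of a fine grid while the cells remain of unit size.
We retain the cells in
\[
 \cC=\{z\in\Z^\rho:\|z\|_1\le r_0\},\qquad r_0=\sqrt{n\tr A}+3\rho+\log(1/\xi).
\]
When $\rho=0$, there is one cell and its weight is identically one.

\begin{lemma}\label{lem:cells}
We have $|\cC|\le(2+n/K)^{O(K)}/\xi$, and $\bigl|\sum_{z\in\cC}\varphi_z(x)-1\bigr|\le2\xi$ for every configuration $x$.
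\end{lemma}
\begin{proof}
Let $\phi$ be the standard normal density.
For every real $a$, Poisson summation gives
\[
 \Bigl|\frac1S\sum_{y\in\Z/S}\phi(a-y)-1\Bigr|\le2\sum_{j\ge1}e^{-2\pi^2S^2j^2}\le\frac1{4S},
\]
where $\Z/S$ denotes the integer multiples of $1/S$.
Taking the product over coordinates shows that $\sum_{z\in\Z^\rho}\varphi_z(x)$ is within $\xi$ of one.
Since $e^{|a|}\phi(a)\le\sqrt e\,(\phi(a-1)+\phi(a+1))$, the same estimate gives
\[
 \sum_{z\in\Z^\rho}(2\pi)^{-\rho/2}\E_u\bigl[e^{\|Wx-z-u\|_1}e^{-|Wx-z-u|^2/2}\bigr]\le(5\sqrt e/2)^\rho\le e^{2\rho}.
\]
For $z\notin\cC$ we have $\|Wx-z-u\|_1\ge2\rho+\log(1/\xi)$ by~\eqref{eq:sizes}.
The omitted cells therefore have total weight at most $\xi$.

For any $s>0$, we have $|\cC|\le e^{sr_0}\sum_{z\in\Z^\rho}e^{-s\|z\|_1}\le e^{sr_0}(1+2/s)^\rho$.
Take $s=\min\{1,\sqrt{K/n}\}$.
Then $sr_0\le O(K)+\log(1/\xi)$, which proves the bound on $|\cC|$.
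\end{proof}

Fix $z\in\cC$.
Put $Z_z=\E_\mu[e^H\varphi_z]$, and let $\mu_z$ be the distribution with density $e^H\varphi_z/Z_z$ with respect to $\mu$.
We choose a product measure for this cell using the polynomial
\[
 G(x)=H(x)-\tfrac12|Wx-z|^2 .
\]
For $\theta\in\R^{nq}$, let $\mu^\theta\in\cS$ be the product measure with density proportional to $e^{\ip{\theta}{x}}$ with respect to $\mu$.

\begin{lemma}\label{lem:stationary}
One can compute $\theta$ with $|\nabla G(\mu^\theta)-\theta|\le1$ in $(nqK/\xi)^{O_k(1)}$ time.
\end{lemma}
\begin{proof}
The gradient of $G$ is Lipschitz on $\cS$ with constant $\Lambda=2\sqrt K$.
We run conditional gradient ascent on $\Phi(m)=G(m)-\KL(m\|\mu)$, starting at $m=\mu$.
At each step, set $\theta=\nabla G(m)$ and $m'=\mu^\theta$.
If $|m'-m|\le1/\Lambda$, then $\theta$ has the required property and we stop.
Otherwise replace $m$ by $m+\gamma(m'-m)$, where $\gamma=1/(2\Lambda)$.

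The definition of the tilt and Pinsker's inequality at each site give
\[
 \ip{\theta}{m'-m}-\KL(m'\|\mu)+\KL(m\|\mu)=\KL(m\|m')\ge\tfrac12|m'-m|^2 .
\]
The function $\KL(\cdot\|\mu)$ is a sum of one-site divergences and is convex on $\cS$.
Hence the step increases $\Phi$ by at least
\[
 \tfrac12(\gamma-\Lambda\gamma^2)|m'-m|^2\ge1/(8\Lambda^3).
\]
The total increase is at most $\max_\cS G-G(\mu)$.
On $\cS$, Taylor expansion at zero gives $|H|\le n\sqrt K/2$, and~\eqref{eq:sizes} gives $|Wx-z|\le2r_0$.
So there are at most $8\Lambda^3(n\sqrt K+2r_0^2)$ steps.
\end{proof}

Take $\theta$ from Lemma~\ref{lem:stationary}, and write
\[
 m=\mu^\theta,\qquad w=x-m,\qquad Q(w)=H(m+w)-H(m)-\ip{\nabla H(m)}{w}.
\]
Let $\nu$ be the product law on offsets with weights proportional to $e^{\ip{u}{Wm-z}-|u|^2/2}$.
Define
\begin{equation}\label{eq:F}
 F(x,u)=Q(w)-\tfrac12\ip{w}{Aw}+\ip{a_u}{w},\qquad a_u=\nabla G(m)-\theta+W^{\mathsf T}u .
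\end{equation}
Expanding around $m$ gives
\[
 H(x)-\tfrac12|Wx-z-u|^2=G(m)+\ip{\theta}{w}+\ip{u}{Wm-z}-\tfrac12|u|^2+F(x,u).
\]
Consequently, for every function $f$ of the configuration,
\begin{equation}\label{eq:change}
 \E_\mu\bigl[f\,e^H\varphi_z\bigr]=C_z\,\E_{x\sim m,\,u\sim\nu}\bigl[f(x)e^{F(x,u)}\bigr],
\end{equation}
where
\[
 C_z=(2\pi)^{-\rho/2}e^{G(m)}\,\E_\mu\bigl[e^{\ip{\theta}{x-m}}\bigr]\,\E_u\bigl[e^{\ip{u}{Wm-z}-|u|^2/2}\bigr].
\]
The last expectation is over the uniform offset.
Both expectations factor over coordinates, so $C_z$ is explicit.

The next lemma is the main estimate.
Its third bound is needed only in Section~\ref{sec:csp}.

\begin{lemma}\label{lem:moments}
Under $m\otimes\nu$, with $c=1/(6\sqrt K)$ and absolute implicit constants,
\[
 \E e^{F}\ge e^{-16K},\qquad \E e^{2F}\le e^{O(K)},\qquad \E e^{-cF}\le e^{O(K)},\qquad |F|\le14n\sqrt K .
\]
\end{lemma}
\begin{proof}
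We first record three inequalities for $x\sim m$.
For a vector $a$ with blocks $a_i$, the variable $\ip{a_i}{x_i}$ ranges over an interval of length at most $\sqrt2|a_i|$.
Hoeffding's lemma gives
\begin{equation}\label{eq:linear}
 \E e^{\ip{a}{w}}\le e^{|a|^2/4}.
\end{equation}
If $0\preceq B\preceq I/2$ and $g$ is a standard Gaussian vector, it follows that
\begin{equation}\label{eq:quadratic}
 \E e^{\ip{w}{Bw}}=\E_g\E e^{\ip{(2B)^{1/2}g}{w}}\le\E_ge^{\ip{g}{Bg}/2}=\det(I-B)^{-1/2}\le e^{\tr B}.
\end{equation}
Finally, let $f$ be any real function of independent variables $x_1,\ldots,x_n$ with finite ranges.
Put $V_f(x)=\sum_i\max_{x'}(f(x')-f(x))^2$, where $x'$ may differ from $x$ only at site $i$.
The exponential Efron--Stein inequality of Boucheron, Lugosi and Massart~\cite[Theorem~2]{BLM03}, with its parameters $\lambda=1$ and $\theta=1/2$ and its variance proxy bounded by $V_f$, gives
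\begin{equation}\label{eq:efron}
 \E e^{f-\E f}\le\E e^{2V_f}.
\end{equation}

\emph{The first moment and the pointwise bound.}
We have $\E w=0$ and $\E Q(w)=0$.
The covariance of $x$ is block diagonal with blocks $\operatorname{diag}(m_i)-m_im_i^{\mathsf T}\preceq I$, so $\E\ip{w}{Aw}\le\tr A\le32K$.
Thus $\E F\ge-16K$, and Jensen's inequality proves the first bound.
Next, $|W^{\mathsf T}u|^2\le\tr A$, so $|a_u|^2\le2+2\tr A\le66K$.
Together with $|w|^2\le2n$ and $|Q(w)|\le\frac12\sqrt K|w|^2$, this gives $|F|\le2n\sqrt K+\sqrt{132nK}\le14n\sqrt K$.

\emph{Removing the large directions.}
Put $R(w)=Q(w)-Q(Pw)$ and $P^\perp=I-P$.
For $x\in\cS$, the points $m$, $m+w$ and $m+Pw=P^\perp m+Px$ all have norm at most $2\sqrt n$.
Hence~\eqref{eq:curvature} holds on their convex hull.
Taylor's formula gives $|Q(Pw)|\le\frac12\ip{w}{Aw}$, and therefore
\begin{equation}\label{eq:sandwich}
 R(w)-\ip{w}{Aw}\le F-\ip{a_u}{w}\le R(w),\qquad |\E R|\le16K .
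\end{equation}
We will show that
\begin{equation}\label{eq:R}
 \E e^{\pm4R}\le e^{384K}.
\end{equation}

The gradient of $R$ is
\[
 \nabla R(w)=\bigl(\nabla Q(w)-\nabla Q(Pw)\bigr)+P^\perp\nabla Q(Pw)=B_1P^\perp w+P^\perp B_2Pw,
\]
where $B_1$ and $B_2$ are averages of $\nabla^2H$ along segments in that convex hull.
They are symmetric and satisfy $|B_jv|\le|Mv|$.
In particular, $\|P^\perp B_2\|=\|B_2P^\perp\|\le\|MP^\perp\|\le\tau$.
With $M_0=MP^\perp+\tau P$, we obtain
\[
 |\nabla R(w)|^2\le2|MP^\perp w|^2+2\tau^2|Pw|^2=2|M_0w|^2 .
\]
The matrix $M_0$ caps the eigenvalues of $M$ at $\tau$, so $\|M_0\|\le\tau$ and $\|M_0\|_F^2\le K$.

Changing the spin at site $i$ adds to $w$ a vector $d$ supported on block $i$, with $|d|^2\le2$.
The function $s\mapsto Q(w+sd)$ is affine.
For $s\in[0,1]$, the second derivative of $s\mapsto Q(Pw+sPd)$ has magnitude at most $\ip{d}{Ad}\le2\|A_{ii}\|_F$, where $A_{ii}$ is the $i$th diagonal block of $A$.
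Hence
\[
 |R(w+d)-R(w)|\le\sqrt2\,|\nabla_iR(w)|+\|A_{ii}\|_F .
\]
Squaring and summing over the sites gives $V_R\le8|M_0w|^2+2K$.
Apply~\eqref{eq:efron} to $\pm4R$, and then~\eqref{eq:quadratic} to $B=256M_0^2\preceq I/4$.
The result is
\[
 \E e^{\pm4(R-\E R)}\le\E e^{32V_R}\le e^{64K}\,\E e^{256|M_0w|^2}\le e^{320K}.
\]
With $|\E R|\le16K$, this proves~\eqref{eq:R}.

\emph{The remaining moments.}
Condition on $u$.
By~\eqref{eq:sandwich}, Cauchy--Schwarz, \eqref{eq:linear} and~\eqref{eq:R},
\[
 \E e^{2F}\le\bigl(\E e^{4R}\cdot\E e^{4\ip{a_u}{w}}\bigr)^{1/2}\le e^{O(K)} .
\]
Similarly, H\"older's inequality gives
\[
 \E e^{-cF}\le\bigl(\E e^{-3cR}\cdot\E e^{3c\ip{w}{Aw}}\cdot\E e^{-3c\ip{a_u}{w}}\bigr)^{1/3}.
\]
Since $3c\le1/2$ and $3cA\preceq I/2$, the three factors are $e^{O(K)}$ by~\eqref{eq:R}, \eqref{eq:quadratic} and~\eqref{eq:linear}, respectively.
Averaging over $u$ finishes the proof.
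\end{proof}

\begin{proposition}\label{prop:cell}
Given $z\in\cC$, a $k$-local function $p$ and $\eta\in(0,1)$, a deterministic algorithm approximates $Z_z$ to relative error $\eta$ and $\E_{\mu_z}e^{\ii p}$ to additive error $\eta$ in $2^{O_k(K)}(nq/(\xi\eta))^{O_k(1)}$ time.
\end{proposition}
\begin{proof}
Compute $\theta$, $m$, $\nu$ and $C_z$.
Since $k\ge2$, the function~\eqref{eq:F} is $k$-local in the $n+\rho$ independent variables $x_i$ and $u_j$.
Each takes at most $\max\{q,S\}$ values.
By~\eqref{eq:change},
\[
 Z_z=C_z\E e^F,\qquad \E_{\mu_z}e^{\ii p}=\frac{\E e^{F+\ii p}}{\E e^F}.
\]
Apply Theorem~\ref{thm:sampling} to both expectations with accuracy $\eta e^{-16K}/4$.
By Lemma~\ref{lem:moments}, we may take $U=14n\sqrt K$ and $D=e^{O(K)}$, and each error is at most $(\eta/4)\E e^F$.
This gives both estimates in the stated time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
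Take $M$ from Lemma~\ref{lem:curvature}, $K=c_k\kappa$ and $\xi=\epsilon/8$.
By Lemma~\ref{lem:cells}, the sum $\sum_{z\in\cC}Z_z$ approximates $Z$ to relative error $\epsilon/4$.
Its terms are positive, so it suffices to approximate each to relative error $\epsilon/4$ by Proposition~\ref{prop:cell}.
Multiplying the cost by $|\cC|$ gives the stated time.

In case~(1), we have $n^{r-2}\|J^{(r)}\|_F^2\le\beta^2q^r$, so $\kappa=O(1)$.
Case~(2) follows because $s\log(2+1/s)\to0$ as $s=\kappa/n\to0$.
\end{proof}

\begin{remark*}[Bit implementation]
An exact spectral decomposition is unnecessary, because~\eqref{eq:curvature} remains true for any $M'\succeq0$ with $M'^2\succeq M^2$.
Approximately diagonalize the rational matrix $M^2$ by a rational orthogonal matrix.
Add a bound on the operator-norm error to each diagonal entry, and round upward to fourth powers of rationals.
With sufficiently small inverse-polynomial errors, this gives such an $M'$ with $\|M'\|_F^2\le\|M\|_F^2+1$ and with rational $P$ and $W$.
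In Lemma~\ref{lem:stationary}, round each iterate to a point of $\cS$ supported on the support of $\mu$, changing $\Phi$ by at most half the guaranteed gain, and leave a constant-factor margin in the stopping test.
Polynomially many bits in the input length, $K$ and $\log(1/\epsilon)$ suffice for this and for the positive factors $C_z$.
\end{remark*}

\section{Counting assignments above a threshold}\label{sec:csp}
Fix an instance of Max-$k$-CSP and put $h(x)=\val(x)/n^{k-1}$.
Then $0\le h\le n$, and changing one variable changes $h$ by at most one.
Moreover, $h$ has the form~\eqref{eq:model} with $\kappa\le1+q^k$.
For real $s$, write $\cN_s$ for the number of assignments with $h(x)\ge s$, so that $\cN(t)=\cN_s$ for $s=t/n^{k-1}$.
In this section, implicit constants may depend on $k$, $q$ and $\delta$.

A single temperature need not reveal $\cN(t)$.
At a first-order transition, a whole interval of values of $h$ can be exponentially unlikely at every temperature.
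We avoid this by choosing the temperature separately in each cell.

Put $L=\lceil\delta^{-1}\log q\rceil$.
Call an integer $0\le t\le\OPT$ \emph{regular} if $s=t/n^{k-1}$ satisfies
\begin{equation}\label{eq:regular}
 \cN_{s-a}\le e^{La}\cN_s\qquad\text{for all }a\ge0 .
\end{equation}
Apply Lemma~\ref{lem:curvature} to the Hamiltonian $Lh$.
The resulting matrix satisfies~\eqref{eq:curvature} for every Hamiltonian $\beta h$ with $0\le\beta\le L$.
All these Hamiltonians can therefore use the same cells, with $K=O(1)$ and uniform $\mu$.
Take $\xi=\epsilon/8$, and for $z\in\cC$ define the Chernoff bound
\[
 Y_z(\beta)=\sum_xe^{\beta(h(x)-s)}\varphi_z(x).
\]

\begin{proposition}\label{prop:chernoff}
There is a constant $C=C(k,q,\delta)$ such that $\min_{0\le\beta\le L}Y_z(\beta)\le n^C\cN(t)$ for every regular $t$ and every $z\in\cC$.
\end{proposition}

\subsection{Regular thresholds}
We first show that most thresholds are regular, and then prove the proposition.

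\begin{lemma}\label{lem:regular}
At most $\delta n^k$ integers $0\le t\le\OPT$ are not regular.
\end{lemma}
\begin{proof}
Put $\ell=L/n^{k-1}$ and $g(t)=\log\cN(t)+\ell t$.
Since $\val$ takes nonnegative integer values, $t$ is regular exactly when $g(t)=\max_{0\le t'\le t}g(t')$, the maximum being over integers.
In particular, zero is regular.
This running maximum increases only at regular thresholds.
Each increase is at most $\ell$, because $\cN$ is nonincreasing.
The total increase is at least $g(\OPT)-g(0)\ge\ell\,\OPT-n\log q$.
So at most $(n\log q)/\ell\le\delta n^k$ of the thresholds $1,\ldots,\OPT$ are not regular.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chernoff}]
Let $\beta$ attain the minimum.
Let $\mu_z$, $m$ and $F$ be the objects of Section~\ref{sec:localization} for the Hamiltonian $\beta h$.
For any set $E$ of configurations, \eqref{eq:change} gives $\mu_z(E)=\E[\mathbf 1_Ee^F]/\E e^F$.
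With $c$ as in Lemma~\ref{lem:moments} and $\alpha=c/(1+c)$, H\"older's inequality gives
\[
 \E[\mathbf 1_Ee^F]\le m(E)^{1/2}\bigl(\E e^{2F}\bigr)^{1/2},\qquad
 m(E)\le\bigl(\E[\mathbf 1_Ee^F]\bigr)^{\alpha}\bigl(\E e^{-cF}\bigr)^{1-\alpha}.
\]
Since $K=O(1)$, that lemma yields
\begin{equation}\label{eq:compare}
 \mu_z(E)=O\bigl(m(E)^{1/2}\bigr),\qquad m(E)=O\bigl(\mu_z(E)^\alpha\bigr).
\end{equation}

Let $\bar h=\E_{\mu_z}h$.
By Markov's inequality for $h$ and $n-h$, each of the events $\{h\le\bar h+1\}$ and $\{h\ge\bar h-1\}$ has $\mu_z$-probability at least $1/(n+1)$.
By~\eqref{eq:compare}, each has $m$-probability at least $n^{-O(1)}$.
Draw $x,x'$ independently from $m$, and change $x$ into $x'$ one site at a time in a fixed order.
Each of the $n+1$ configurations on this path has law $m$.
If $h(x)\le\bar h+1$ and $h(x')\ge\bar h-1$, one of them lies in $E=\{|h-\bar h|\le1\}$, because each step changes $h$ by at most one.
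A union bound gives $m(E)\ge n^{-O(1)}$, and~\eqref{eq:compare} then gives $\mu_z(E)\ge n^{-O(1)}$.
Since $\varphi_z\le1$ and $\beta\le L$,
\[
 Y_z(\beta)=\frac1{\mu_z(E)}\sum_{x\in E}e^{\beta(h(x)-s)}\varphi_z(x)
 \le n^{O(1)}e^{\beta(\bar h-s)}\cN_{\bar h-1}.
\]

The derivative of $\log Y_z$ at $\beta$ is $\bar h-s$.
If $\bar h\ge s$, minimality forces $\beta(\bar h-s)=0$, and~\eqref{eq:regular} gives $\cN_{\bar h-1}\le\cN_{s-1}\le e^L\cN_s$.
If $\bar h<s$, minimality forces $\beta=L$, and~\eqref{eq:regular} gives $e^{L(\bar h-s)}\cN_{\bar h-1}\le e^L\cN_s$.
In both cases $Y_z(\beta)\le n^{O(1)}\cN(t)$.
\end{proof}

\subsection{Algorithm and analysis}
The algorithm computes an estimate together with a bound on its error, and declines when this bound is too large.

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
By Lemma~\ref{lem:cells}, there are $n^{O(1)}/\epsilon$ cells.
The numbers $N_z=\sum_{x:\,\val(x)\ge t}\varphi_z(x)$ have a sum that approximates $\cN(t)$ to relative error $\epsilon/4$.

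For each cell, use Proposition~\ref{prop:cell} to approximate $Y_z(\beta)$ within a factor of two at every multiple $\beta$ of $1/n$ in $[0,L]$.
Let $\widehat Y_z$ be the smallest estimate, attained at $\beta_z$.
The derivative of $\log Y_z$ has magnitude at most $n$, so
\begin{equation}\label{eq:grid}
 Y_z(\beta_z)\le2\widehat Y_z,\qquad \widehat Y_z\le2e\min_{0\le\beta\le L}Y_z(\beta).
\end{equation}
For the cell distribution $\mu_z$ of the Hamiltonian $\beta_zh$,
\[
 N_z=Y_z(\beta_z)\sum_{j=t}^{n^k}e^{-\beta_z(j-t)/n^{k-1}}\mu_z(\val=j).
\]
The probabilities in this sum form the inverse discrete Fourier transform, of length $n^k+1$, of expectations $\E_{\mu_z}e^{\ii\omega\val}$.
Proposition~\ref{prop:cell} estimates these expectations additively and $Y_z(\beta_z)$ multiplicatively.
The exponential factors are at most one.
So for any $\eta\in(0,1)$, we obtain $N_z$ to additive error $\eta\widehat Y_z$ in $(n/(\epsilon\eta))^{O(1)}$ time.

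Take $\eta=\epsilon/(100n^C|\cC|)$, with $C$ from Proposition~\ref{prop:chernoff}.
Let $\widehat N$ be the sum of the estimates, and put $\mathcal E=\eta\sum_z\widehat Y_z$.
Return $\widehat N$ if $\mathcal E\le\epsilon\widehat N/4$, and decline otherwise.
Whenever we return, $\sum_zN_z$ lies within relative error $\epsilon/4$ of both $\widehat N$ and $\cN(t)$, so the answer is correct.

If $t$ is regular, then~\eqref{eq:grid} and Proposition~\ref{prop:chernoff} give $\mathcal E\le\epsilon\,\cN(t)/16$.
In that case $\widehat N\ge\cN(t)/2$, and the algorithm does not decline.
Lemma~\ref{lem:regular} bounds the number of remaining thresholds.
\end{proof}

\appendix
\section{Optimality of the exponent}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Under the exponential time hypothesis, no algorithm decides whether an $N$-vertex graph has an $r$-clique in time $f(r)N^{o(r)}$ with $f$ computable~\cite{CHKX06}.
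We reduce this problem to an Ising model with $N^{O(1)}$ spins and $\kappa=r+O(1)$, where the constants are absolute.
Near-critical Curie--Weiss blocks have been used before as gadgets with two phases, for example in~\cite{GSV26}.
Here each block takes $N$ different values.
We may assume that $N$ is large, that $2\le r\le N$, and that the graph has an edge.

\emph{A penalty for non-cliques.}
Let the vertex set be $V=\{0,\ldots,N-1\}$, and let $E'$ consist of the integers $a+Nb$ over ordered adjacent pairs $(a,b)$.
For $y\in\R^r$, put
\[
 \Psi(y)=\sum_j\dist(y_j,V)^2+\sum_{i<j}\dist(y_i+Ny_j,E')^2 .
\]
This vanishes when $y$ lists a clique.
Conversely, suppose $\Psi(y)<(4N)^{-2}$, and let $a_j\in V$ be nearest to $y_j$.
Each integer $a_i+Na_j$ with $i<j$ is then within $(N+2)/(4N)<1$ of $E'$, so it belongs to $E'$.
Thus $a_1,\ldots,a_r$ form a clique.

For real numbers $b_1<\cdots<b_p$, we have
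\[
 -\min_l(s-b_l)^2=-s^2+(b_1+b_p)s-\frac{b_1^2+b_p^2}{2}
 +\sum_{l<p}(b_{l+1}-b_l)\Bigl|s-\frac{b_l+b_{l+1}}2\Bigr| .
\]
Indeed, after adding $s^2$, both sides are continuous and piecewise linear, agree for large $s$, and have the same jumps in slope.
Applying this identity to each term of $\Psi$ gives
\[
 -N^7\Psi(y)=Q_0(y)+\sum_{l=1}^g|\ell_l(y)|,\qquad g\le N^4,
\]
where $Q_0$ is quadratic and each $\ell_l$ is affine.
All coefficients are multiples of $1/2$ of magnitude $N^{O(1)}$.

\emph{The Ising model.}
Let $T=2N^{C_0}$ for a large absolute integer $C_0$, and put $b=T^8$.
Take $r$ blocks of $b$ spins, let $S_j$ be the sum of the spins in block $j$, and set $y_j=S_j/T^5$.
Add $g$ further spins $\sigma'_1,\ldots,\sigma'_g$, and use the Hamiltonian
\[
 \sum_{j=1}^r\frac{S_j^2}{2b}+Q_0(y)+\sum_{l=1}^g\sigma'_l\,\ell_l(y).
\]
Up to an explicit additive constant, this is an Ising Hamiltonian on $n=rb+g=N^{O(1)}$ spins, with rational parameters of $O(\log n)$ bits.
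The couplings from the first sum have squared Frobenius norm $r(1-1/b)$.
Those from $Q_0$ have Frobenius norm at most $N^{O(1)}b/T^{10}$, and those from the last sum have Frobenius norm at most $N^{O(1)}\sqrt b/T^5$.
The exponents in these two bounds do not depend on $C_0$.
For large $C_0$, both norms are at most $1/N$, so $\kappa=r+O(1)$.

\emph{The gap.}
For even $s$ with $|s|\le b$, put $\omega(s)=2^{-b}\binom{b}{(b+s)/2}e^{s^2/(2b)}$.
Hoeffding's inequality gives $\omega(s)\le1$.
The entropy bound for binomial coefficients gives
\[
 2^{-b}\binom{b}{(b+s)/2}\ge\frac{e^{-bI(s/b)}}{b+1},\qquad
 I(v)=\sum_{j\ge1}\frac{v^{2j}}{2j(2j-1)}\le\frac{v^2}2+v^4\quad(|v|\le1).
\]
Hence $\omega(s)\ge1/(e(b+1))$ whenever $|s|\le b^{3/4}=T^6$.

Let $Z'$ be $2^{-rb}$ times the sum of the exponential of the Hamiltonian over all spins.
Summing out the $\sigma'_l$ gives
\[
 Z'=\sum_{S_1,\ldots,S_r}\Bigl(\prod_j\omega(S_j)\Bigr)e^{Q_0(y)}\prod_{l=1}^g2\cosh\ell_l(y),
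\]
and $e^{|a|}\le2\cosh a\le2e^{|a|}$.
If $a_1,\ldots,a_r$ form a clique, the values $S_j=a_jT^5$ are even and at most $T^6$, so $Z'\ge(e(b+1))^{-r}=e^{-O(N\log N)}$.
If there is no clique, then $\Psi\ge(4N)^{-2}$ everywhere, and
\[
 Z'\le(b+1)^r\,2^g\,e^{-N^5/16}=e^{-\Omega(N^5)}.
\]
A factor-two approximation distinguishes these cases.
An algorithm with the running time in the theorem would therefore decide $r$-clique in time $f'(r)N^{o(r)}$ for a computable $f'$, a contradiction.
\end{proof}

\end{document}
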